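\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Periodic relativistic $\delta$-shell interactions]{Absolute continuity of Dirac operators with $\delta$-shell interactions supported on periodic curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
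The two-dimensional Dirac operator with electrostatic, Lorentz scalar, and magnetic $\delta$-shell interactions of constant strength is studied on an arbitrary smooth periodic curve. For all non-confining couplings it is shown to be self-adjoint and to have no singular continuous spectrum. In the non-critical case the spectrum is purely absolutely continuous, and in the critical case only one explicit energy can be an eigenvalue. By contrast, a smooth periodic modulation of a non-critical coupling can produce an exactly flat band. Finally, absolute continuity is proved in three dimensions for non-critical, predominantly electrostatic interactions on doubly periodic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the spectral type of the operator associated with the formal expression
\begin{equation}\label{formal}
\hat H=-i\sigma\cdot\nabla+m\sigma_3+\big(\eta\sigma_0+\tau\sigma_3+\lambda(\sigma\cdot{\bf t})\big)\delta_\Sigma .
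\end{equation}
Here $m,\eta,\tau,\lambda\in\R$, the $\sigma_j$ are the Pauli matrices and $\sigma_0$ is the identity, and $\Sigma\subset\R^2$ is a smooth simple curve with unit tangent ${\bf t}$ that is invariant under a translation. The curve need not be a graph. The three couplings are called electrostatic, Lorentz scalar, and magnetic. A fourth coupling, proportional to the normal component of $\sigma$, can be removed by a gauge transformation \cite{BHT,CLMT}. Put $d:=\eta^2-\tau^2-\lambda^2$. The shell is impenetrable if $d=-4$, and we exclude this confining case throughout. The interaction is called \emph{critical} if
\begin{equation}\label{critical}
(d/4-1)^2=\lambda^2 .
\end{equation}

Operators of this kind are continuum models of line defects in graphene \cite{RPL}. A defect that repeats periodically without being straight leads to \eqref{formal}, and the first question is whether it conducts. An eigenvalue of $\hat H$ corresponds to a flat band, that is, to states that do not move along the defect.

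For closed curves the operator \eqref{formal} is well understood \cite{BHOP,CLMT}. The straight line was solved by Behrndt, Holzmann, and Tu\v{s}ek \cite{BHT}, who proposed it as a guide to the spectral behaviour on general unbounded curves. They found that the singular continuous spectrum is empty and that an eigenvalue occurs only for certain critical couplings, where it equals
\[
z_*:=-\frac{\tau}{\eta}\,m .
\]
For other unbounded curves there are results on self-adjointness and the essential spectrum \cite{BEHT,R} and on bound states induced by bending \cite{BEHT,HLV}. The nature of the point $z_*$ is examined for the line and the circle in \cite{BCF}. To our knowledge, the spectral type has not been determined for any periodic curve except the line.

Our main result, Theorem~\ref{main}, shows that the picture found in \cite{BHT} is universal. For every smooth periodic curve and all couplings with $d\neq-4$ the operator $\hat H$ is self-adjoint, and
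\[
\sigma_{\rm sc}(\hat H)=\emptyset,\qquad
\begin{cases}\sigma_{\rm p}(\hat H)=\emptyset&\text{in the non-critical case,}\\
\sigma_{\rm p}(\hat H)\subset\{z_*\}&\text{in the critical case.}\end{cases}
\]
No smallness of the couplings or of the curvature is required. The line shows that $z_*$ cannot be removed from the statement; we do not decide whether it can be an eigenvalue for a curved $\Sigma$. The couplings must be constant: in Proposition~\ref{magic} we find smooth periodic non-critical couplings on a line that generate a flat band. In Theorem~\ref{main3} we prove absolute continuity for doubly periodic surfaces in $\R^3$ when $|\eta|>|\tau|$ and $\eta^2-\tau^2\ne4$. This includes all non-critical purely electrostatic interactions, the model of \cite{AMV}.

The standard way to exclude flat bands is due to Thomas \cite{T}: one makes the quasi-momentum imaginary and large, so that the perturbation becomes small. It has been applied to regular periodic Dirac operators \cite{BS,D}, to Schr\"odinger operators with $\delta$-potentials on doubly periodic systems of curves \cite{BSS}, and to operators that are periodic in some directions only \cite{EF,FK,FS,HR}. For the Schr\"odinger operator with a $\delta$-potential on a single periodic curve, absolute continuity is conjectured in \cite{EF}, and a strong coupling result is given in \cite{BDE}. The difficulty with \eqref{formal} is that $\delta_\Sigma$ scales like the Dirac operator itself, so it does not become small in Thomas' limit.

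We therefore use the continuation in the quasi-momentum differently. Far from $\Sigma$ a Bloch wave is a sum of exponentials whose decay rates are square roots. A loop around one branch point turns one decaying mode into a growing one, and a flat band has to survive this operation. If $|\eta|>|\tau|$, a mode of high order is reflected with the same sign from both sides of $\Sigma$, and this forces its amplitude to vanish. At the thresholds $\pm m$ the branch points disappear, and we use an energy identity and a count of eigenvalues instead. If $|\eta|\le|\tau|$, we do take Thomas' limit and treat the remaining term as a Riemann--Hilbert problem. Probing a set at its extreme points by real exponentials is borrowed from Ikehata's enclosure method \cite{I}. The reduction of an $\R$-linear conjugation problem to one with a sectorial coefficient goes back to Mikhailov \cite{M}.

The paper has the following structure. Section~\ref{s:free} deals with the free Green function, and in Section~\ref{s:fiber} the interaction is added to the fiber operators. Section~\ref{s:sym} records two symmetries. The core of the paper is Section~\ref{s:flat}, where flat bands are excluded. The main theorem and the example with variable couplings are in Section~\ref{s:main}, and Section~\ref{s:3d} is about surfaces. Two abstract lemmas are proved in Appendix~\ref{s:app}.

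\section{Free Dirac operator on a cylinder}\label{s:free}

We identify $(x,y)\in\R^2$ with $\zeta=x+iy$ and write
\[
D:=-i\sigma\cdot\nabla+m\sigma_3=\begin{pmatrix}m&-2i\partial\\-2i\bar\partial&-m\end{pmatrix}.
\]
For $k\in\C$ we call $\psi$ \emph{$k$-quasi-periodic} if $\psi(x,y+2\pi)=\e^{2\pi ik}\psi(x,y)$. Then $\psi=\sum_{n\in\Z}\psi_n(x)\e^{i\xi_ny}$ with $\xi_n:=k+n$, and $\psi_n$ is the $n$th \emph{mode} of $\psi$. Norms of quasi-periodic functions are taken over one period, and inner products are linear in the first entry.

Let $z\in\C$. A \emph{branch} is a sequence $\mu=(\mu_n)$ such that
\[
\mu_n^2=\xi_n^2+m^2-z^2\neq0\quad\text{for all }n,\qquad \re\mu_n>0\quad\text{for all but finitely many }n.
\]
For $k\in\R$ and $z\notin\R$ the \emph{physical} branch has $\re\mu_n>0$ for all $n$. For real $z$ it is the limit from $\im z>0$. The matrices
\begin{equation}\label{P}
P_n^\pm:=z\sigma_0+m\sigma_3+\xi_n\sigma_2\pm i\mu_n\sigma_1=\begin{pmatrix}z+m&-i(\xi_n\mp\mu_n)\\ i(\xi_n\pm\mu_n)&z-m\end{pmatrix}
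\end{equation}
have rank one. The $n$th mode of a solution of $(D-z)\psi=0$ in a vertical strip belongs to the direct sum of $\e^{-\mu_nx}\ran P_n^+$ and $\e^{\mu_nx}\ran P_n^-$. We call $\psi$ \emph{$\mu$-outgoing} if $\psi_n\in\e^{\mp\mu_nx}\ran P_n^\pm$ for all $n$ when $\pm x$ is large. The Green function is
\begin{equation}\label{G}
G(x,y):=\sum_{n\in\Z}\frac{\e^{i\xi_ny-\mu_n|x|}}{4\pi\mu_n}\,P_n^{\sgn x}.
\end{equation}
Let $f$ be a $k$-quasi-periodic distribution supported in a vertical strip. Solving mode by mode, one sees that the convolution $G*f$ over one period is the unique $\mu$-outgoing solution of $(D-z)\psi=f$. If $\mu_n$ is replaced by $-\mu_n$ for a single $n$, then $G$ changes by the smooth function
\begin{equation}\label{flip}
-\frac{\e^{i\xi_ny}}{4\pi\mu_n}\big(\e^{-\mu_nx}P_n^++\e^{\mu_nx}P_n^-\big).
\end{equation}

By elliptic regularity $G$ is smooth outside $2\pi i\Z$. Near the origin it differs by a smooth function from $-\frac1{2\pi}(D+z)\big(I_0(\sqrt{m^2-z^2}|\zeta|)\log|\zeta|\big)$, where $I_0$ is the modified Bessel function. Hence
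\begin{equation}\label{Gloc}
G(\zeta)=\frac{i}{2\pi}\begin{pmatrix}0&1/\zeta\\1/\bar\zeta&0\end{pmatrix}-\frac{z\sigma_0+m\sigma_3}{2\pi}\log|\zeta|+G_1(\zeta)\log|\zeta|+G_2(\zeta),
\end{equation}
where $G_1,G_2$ are smooth and $G_1(0)=0$. These functions are analytic in $(k,z)$ when the branch is continued analytically.

\section{Adding a $\delta$-shell interaction to the fiber operators}\label{s:fiber}

After a rotation and a scaling we may assume that $\Sigma$ has an injective $C^\infty$ arc-length parametrization $\gamma(s)=x(s)+iy(s)$, $s\in\R$, with
\[
\gamma(s+\ell)=\gamma(s)+2\pi i .
\]
Then $\e^\Sigma$ is a smooth Jordan curve that winds once around the origin. The complement of $\Sigma$ consists of two simply connected domains $\Omega_\pm$, which contain the half-planes where $\pm x$ is large. Write $\gamma'=i\e^{i\theta}$, so that ${\bf n}=\e^{i\theta}$ is the normal pointing into $\Omega_+$. The function $\theta$ is $\ell$-periodic, by the theorem of turning tangents applied to $\e^\Sigma$. At the points where $x(s)$ attains its maximum or minimum we have $\gamma'=i$.

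The matrix $U:=\operatorname{diag}(\e^{i\theta/2},\e^{-i\theta/2})$ satisfies $U(\sigma\cdot{\bf n})U^*=\sigma_1$ and $U(\sigma\cdot{\bf t})U^*=\sigma_2$. If $\psi$ and $D\psi$ are square integrable in $\Omega_\pm$, then $\psi$ has one-sided traces in $H^{-1/2}_{\rm loc}(\Sigma)$ \cite{BFSV}. We denote by $\psi_\pm$ these traces multiplied by $U$. With $M:=\eta\sigma_0+\tau\sigma_3+\lambda\sigma_2$, the interaction in \eqref{formal} is given by the transmission condition
\begin{equation}\label{TC}
-i\sigma_1(\psi_+-\psi_-)+\tfrac12M(\psi_++\psi_-)=0 .
\end{equation}
As in \cite[Section 3]{BHT}, this is equivalent to $\psi_+=\Lambda\psi_-$, where
\[
\Lambda=\begin{pmatrix}a_1&-ib_1\\-ib_2&a_2\end{pmatrix},\qquad a_{1,2}=\frac{4-d\pm4\lambda}{4+d},\qquad b_{1,2}=\frac{4(\eta\mp\tau)}{4+d}.
\]
We have $\Lambda^*\sigma_1\Lambda=\sigma_1$ and
\begin{equation}\label{A}
A:=a_1a_2=1-b_1b_2,\qquad \sgn(b_1b_2)=\sgn(\eta^2-\tau^2).
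\end{equation}
The interaction is critical exactly when $A=0$, and then $|\eta|>|\tau|$. We call $z\in\C$ \emph{admissible} unless the interaction is critical and $z=z_*$.

For $k\in\R$ the fiber operator $H[k]$ acts as $D$ in $\Omega_\pm$. Its domain consists of the $k$-quasi-periodic $\psi\in L^2$ for which $D\psi\in L^2$ in $\Omega_\pm$ and \eqref{TC} holds.

Let $H^t$, with norm $\|\cdot\|_t$, be the Sobolev space of functions of $s$ that satisfy $g(s+\ell)=\e^{2\pi ik}g(s)$. When $k$ varies, we identify it with a space of periodic functions by means of the factor $\e^{-2\pi iks/\ell}$. Accordingly, $p:=-i\frac{\dd}{\dd s}-\frac{2\pi k}{\ell}$ has spectrum $\frac{2\pi}{\ell}\Z$. For a branch $\mu$ and $g\in H^{-1/2}$ put $\Phi g:=G*(U^*g\,\delta_\Sigma)$. The following properties of layer potentials are local and standard; cf. \cite[Section 3]{BHOP}. The function $\Phi g$ is locally square integrable, it is smooth up to $\Sigma$ from both sides if $g$ is smooth, and
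\[
(\Phi g)_\pm=\big(\pm\tfrac i2\sigma_1+C\big)g,
\]
where $C$ is the principal value operator with kernel $U(s)G(\gamma(s)-\gamma(s'))U(s')^*$. Thus $\Phi g$ satisfies \eqref{TC} if and only if $g$ lies in the kernel of
\[
L:=\sigma_0+MC .
\]

For large $\pm x$ the $n$th mode of $\Phi g$ equals $(4\pi\mu_n)^{-1}\e^{\mp\mu_nx}\Gamma_n^\pm g$, where
\[
\Gamma_n^\pm g:=\int_0^\ell\e^{-i\xi_ny(s)\pm\mu_nx(s)}P_n^\pm U(s)^*g(s)\,\dd s .
\]
We put $\Gamma_n:=(\Gamma_n^+,\Gamma_n^-)$ and note two facts.
\begin{itemize}
\item[(F1)] The space $\ker\Gamma_n$ does not depend on the sign of $\mu_n$. By \eqref{flip}, neither do $\Phi g$ and $Lg$ for $g\in\ker\Gamma_n$.
\item[(F2)] If $\Gamma_ng=0$ for all $n$, then $g=0$. Indeed, $\Phi g$ is real-analytic in the connected sets $\Omega_\pm$ and vanishes for large $|x|$, and $i\sigma_1g$ is its jump.
\end{itemize}

Next we compute the symbol of $L$. The functions
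\[
\frac{i\,\e^{i(\theta(s)+\theta(s'))/2}}{\gamma(s)-\gamma(s')}-\frac1{s-s'}\quad\text{and}\quad\log\frac{|\gamma(s)-\gamma(s')|}{|s-s'|}
\]
are smooth near the diagonal. Therefore \eqref{Gloc} shows that, up to an operator of order $-2$, $C$ is the Fourier multiplier $C_0(p)$, where
\[
C_0(\omega):=\frac{\sgn\omega}{2}\,\sigma_2+\frac{z\sigma_0+m\sigma_3}{2|\omega|}\qquad(\omega\ne0).
\]
For $L_0(\omega):=\sigma_0+MC_0(\omega)$ we find
\begin{equation}\label{det}
\begin{split}
\det L_0(\omega)&=1-\frac d4+\lambda\sgn\omega+\frac{\eta z+\tau m}{|\omega|}+O(\omega^{-2}),\\
L_0(\omega)^{-1}M&=\frac{M-\frac d2\sigma_2\sgn\omega+O(|\omega|^{-1})}{\det L_0(\omega)} .
\end{split}
\end{equation}
The leading term of the determinant is $\frac{4+d}4a_1$ for $\omega>0$ and $\frac{4+d}4a_2$ for $\omega<0$. Put $\varrho:=1$ in the critical case and $\varrho:=0$ otherwise, and let $z$ be admissible. After changing finitely many values of $L_0$, all of them are invertible, $L_0(\omega)^{-1}=O(|\omega|^\varrho)$, and
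\begin{equation}\label{LR}
L=L_0(p)+R,\qquad R:H^t\to H^{t+2}\text{ bounded for all }t .
\end{equation}
Equip $\cX:=\{g\in H^{-1/2}\,|\,(\sigma_0+\frac12M\sigma_2\sgn p)g\in H^{1/2}\}$ with the graph norm. Since $L_0(\omega)-\sigma_0-\frac12M\sigma_2\sgn\omega=O(|\omega|^{-1})$, the operator $L_0(p):\cX\to H^{1/2}$ is an isomorphism. Moreover, $R:\cX\to H^{1/2}$ is compact, and $L_0(p)^{-1}R$ gains at least one derivative. This proves the following statement.

\begin{proposition}\label{fredholm}
For admissible $z$ and every branch, $L:\cX\to H^{1/2}$ is a Fredholm operator of index zero that depends analytically on $(k,z)$. If $g\in H^{-1/2}$, then $Lg\in H^{1/2}$ implies $g\in\cX$, and $Lg\in C^\infty$ implies $g\in C^\infty$.
\end{proposition}

\begin{proposition}\label{sa}
Let $k\in\R$ and take the physical branch. The operator $H[k]$ is self-adjoint, and for $z\notin\R$
\begin{equation}\label{krein}
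(H[k]-z)^{-1}f=G*f-\Phi L^{-1}MU(G*f)|_\Sigma .
\end{equation}
If $z\in\R$ and all $\mu_n\neq0$, then every eigenfunction of $H[k]$ with eigenvalue $z$ has the form $\Phi g$, where $Lg=0$ and $\Gamma_ng=0$ whenever $\mu_n\in i\R$.
\end{proposition}

\begin{proof}
Let $z\notin\R$. A function $\psi\in L^2$ solves $(D-z)\psi=f\in L^2$ in $\Omega_\pm$ if and only if $\psi=G*f+\Phi g$ with $g\in H^{-1/2}$; in this case $g=-i\sigma_1(\psi_+-\psi_-)$. Condition \eqref{TC} then reads $Lg=-MU(G*f)|_\Sigma\in H^{1/2}$. For functions that are smooth up to $\Sigma$, the boundary terms in Green's formula cancel because $\Lambda^*\sigma_1\Lambda=\sigma_1$. Together with Proposition~\ref{fredholm} this shows that $L$ is injective, and hence bijective. So $H[k]-z$ has the bounded inverse \eqref{krein}. This inverse maps smooth $f$ supported in a vertical strip to functions that are smooth up to $\Sigma$. Green's formula now gives $((H[k]-z)^{-1})^*=(H[k]-\bar z)^{-1}$, so $H[k]$ is self-adjoint. Finally, an eigenfunction is square integrable. Hence it is $\mu$-outgoing, and its modes with $\mu_n\in i\R$ vanish for large $|x|$.
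\end{proof}

\section{Unitary and anti-unitary equivalences}\label{s:sym}

The rotation $\psi(\zeta)\mapsto\sigma_3\psi(-\zeta)$ commutes with $D$. It maps the operator with data $(\Sigma,\eta,\tau,\lambda)$ to the one with data $(-\Sigma,\eta,\tau,-\lambda)$. So it interchanges $a_1$ and $a_2$ and leaves $b_1$, $b_2$, $m$, and $z$ unchanged.

The charge conjugation $\psi\mapsto\sigma_1\bar\psi$ anticommutes with $D$. It maps the operator with couplings $(\eta,\tau,\lambda)$ to minus the one with couplings $(-\eta,\tau,-\lambda)$. It preserves $A$ and changes the signs of $z$ and $z_*$.

Both maps send the fiber $k$ to the fiber $-k$.

\section{Flat bands of the fiber operators}\label{s:flat}

In this section $\Sigma$ is not a straight line. We fix an admissible $z\in\R$, assume that
\begin{equation}\label{flat}
z\in\sigma_{\rm p}(H[k])\quad\text{for uncountably many }k\in(0,1),
\end{equation}
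and derive a contradiction in each of four cases. The pairs $(k,\mu)$ that arise from a given one by analytic continuation in $k$ form a connected Riemann surface. On such a surface let $r$ be the minimum of $\dim\ker L$.

\begin{lemma}\label{cont}
One has $\dim\ker L=r$ outside a countable set. In particular, $r\geq1$ if $\ker L\ne\{0\}$ at uncountably many points. If for some $n$ the inclusion $\ker L\subset\ker\Gamma_n$ holds at uncountably many points, then it holds outside a countable set.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{A1}. Under the last hypothesis the kernel of $g\mapsto(Lg,\Gamma_ng)$ has dimension at least $r$ at uncountably many points, and hence everywhere, again by Lemma~\ref{A1}. So it coincides with $\ker L$ wherever $\dim\ker L=r$.
\end{proof}

\subsection{The case $|z|>|m|$}\label{ss:out}
Put $\varkappa:=\sqrt{z^2-m^2}$. The branch points $k\in\pm\varkappa+\Z$ are real; we call all other real $k$ regular. For a set $N=\{n_1,\dots,n_2\}$ of consecutive integers, which is empty if $n_1=n_2+1$, let $I_N:=(\varkappa-n_2-1,\,1-n_1-\varkappa)$. For regular $k\in I_N$ we can choose $\mu_n>0$ for all $n\notin N$. By (F1) the space
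\[
\mathcal K_N(k):=\ker L\cap\bigcap_{n\in N}\ker\Gamma_n
\]
does not depend on the remaining signs. By \eqref{flat} and Proposition~\ref{sa} there is an $N$ such that $\mathcal K_N(k)\ne\{0\}$ for uncountably many $k\in I_N$. We apply Lemma~\ref{A1} to $(L,(\Gamma_n)_{n\in N})$ and move along the real axis, bypassing the branch points on small half-circles. It follows that $\mathcal K_N(k)\neq\{0\}$ for all regular $k\in I_N$.

The same continuation yields a non-zero $g\in\ker L\cap\bigcap_{n\in N}\ker\Gamma_n$ for every $k$ slightly to the right of $I_N$. There $\mu_{n_1-1}=-iq$ with $q\in\R\setminus\{0\}$, while $\mu_n>0$ for the other $n\notin N$. The current of $\psi=\Phi g$ is divergence free and its normal component is continuous across $\Sigma$. Hence the flux $\int_0^{2\pi}\langle\sigma_1\psi,\psi\rangle\,\dd y$ has the same value far to the right and far to the left of $\Sigma$. Only the mode $n_1-1$ contributes to it, and for large $\pm x$ this mode equals $\e^{\pm iqx}w^\pm$ with
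\[
(\pm q\sigma_1+\xi_{n_1-1}\sigma_2+m\sigma_3)w^\pm=zw^\pm .
\]
Anticommuting with $\sigma_1$ gives $z\langle\sigma_1w^\pm,w^\pm\rangle=\pm q|w^\pm|^2$. Therefore $w^+=w^-=0$, that is, $\Gamma_{n_1-1}g=0$.

Thus $N$ can be replaced by $N\cup\{n_1-1\}$ and, in the same way, by $N\cup\{n_2+1\}$. For a fixed regular $k\in I_N$ we obtain a decreasing sequence of non-trivial finite-dimensional spaces $\mathcal K_{N'}(k)$ with $N'\nearrow\Z$. Their intersection is non-trivial, which contradicts (F2).

\subsection{The case $|z|<|m|$ and $|\eta|>|\tau|$}\label{ss:gap}
If the interaction is critical, we may assume $a_1=0$ by Section~\ref{s:sym}. Let $L$ refer to the physical branch, and let $L^{(n)}$ and $C^{(n)}$ refer to the branch that is obtained from it by changing the sign of $\mu_n$.

\begin{lemma}\label{reflect}
For every $k\in\R$ one has $\ker L^{(n)}\subset\ker L\cap\ker\Gamma_n$ if $n$ is sufficiently large.
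\end{lemma}

\begin{proof}
Write $\xi=\xi_n$ and $\mu=\mu_n=\xi+O(\xi^{-1})$; all asymptotics refer to $n\to+\infty$. By \eqref{P},
\[
P_n^+=(P_n^-)^*=i(\xi+\mu)\,e_+e_-^*,\qquad e_+=\binom01+O(\xi^{-1}),\quad e_-=\binom10+O(\xi^{-1}).
\]
Put $F_\pm(s):=\e^{i\xi y(s)\mp\mu x(s)}U(s)e_\pm$ and $\hat F_\pm:=F_\pm/\|F_\pm\|$. Since $x(s)$ is not constant, $\|F_+\|\|F_-\|\to\infty$. The measures $|\hat F_+|^2\dd s$ and $|\hat F_-|^2\dd s$ concentrate on the sets where $x(s)$ is minimal and maximal, respectively. These sets are disjoint, and $x'=0$ and $y'=1$ on both. Consequently,
\begin{equation}\label{packet}
\|(p-\xi)\hat F_\pm\|=o(\xi),\qquad\int_0^\ell|\hat F_+||\hat F_-|\,\dd s\to0,\qquad\|\hat F_\pm\|_t=O(\xi^t)\quad(|t|\le1).
\end{equation}
The last bound is clear for $t=1$. For $t=-1$ it follows from one integration by parts, because $|i\xi y'\mp\mu x'|\ge\xi$. The other values of $t$ follow by interpolation.

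Let $g\in\ker L^{(n)}$ and $c_n:=\frac{\xi+\mu}{4\pi\mu}$. By \eqref{flip},
\[
F:=(C^{(n)}-C)g=-ic_n\langle g,F_-\rangle F_++ic_n\langle g,F_+\rangle F_-=:\beta_+\hat F_++\beta_-\hat F_-,
\]
and $Lg=-MF$. We have to show that $\beta=(\beta_+,\beta_-)$ vanishes, since this means $Lg=0$ and $\Gamma_ng=0$. We do so by evaluating $\langle g,F\rangle$ in two ways. The definition of $F$ gives
\begin{equation}\label{first}
|\langle g,F\rangle|\le\frac{2|\beta_+\beta_-|}{c_n\|F_+\|\|F_-\|}=o(|\beta|^2).
\end{equation}

On the other hand, $C$ is symmetric. So for $h\in\ker L$ we have
\[
\langle F,h\rangle=-\langle MF,Ch\rangle=\langle Lg,Ch\rangle=\langle g,CLh\rangle=0 .
\]
As $L$ is Fredholm and independent of $n$, we can write $g=g_0+h$ with $h\in\ker L$ and $\|g_0\|_{-1/2}=O(\|F\|_{1/2})=O(\xi^{1/2}|\beta|)$. With $T:=L_0^{-1}M$, equation \eqref{LR} yields
\[
\langle g,F\rangle=\langle g_0,F\rangle=-\langle T(p)F,F\rangle-\langle L_0(p)^{-1}Rg_0,F\rangle .
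\]
Here $\|L_0(p)^{-1}Rg_0\|_{3/2-\varrho}=O(\xi^{1/2}|\beta|)$. By \eqref{packet} the last inner product is $O(|\beta|^2)$ if $\varrho=1$ and $O(\xi^{-1/2}|\beta|^2)$ if $\varrho=0$. By \eqref{det},
\[
\omega^{-\varrho}T(\omega)\to T_\infty:=c_0\big(M-\tfrac d2\sigma_2\big)\qquad(\omega\to+\infty),
\]
where $c_0=(1-d/4+\lambda)^{-1}$ if $\varrho=0$ and $c_0=(\eta z+\tau m)^{-1}$ if $\varrho=1$. Since $T(\omega)=O(|\omega|^\varrho)$, for every $\varepsilon>0$ and large $\xi$ we have $|\xi^{-\varrho}T(\omega)-T_\infty|\le\varepsilon+c_\varepsilon|\omega-\xi|/\xi$ for all $\omega$. Thus \eqref{packet} gives $\|\xi^{-\varrho}T(p)F-T_\infty F\|=o(|\beta|)$. The diagonal entries of $T_\infty$ are $c_0(\eta\pm\tau)$, and we arrive at
\[
\langle g,F\rangle=-c_0\xi^\varrho\big((\eta+\tau)|\beta_-|^2+(\eta-\tau)|\beta_+|^2+o(|\beta|^2)\big).
\]
The numbers $\eta\pm\tau$ have the same sign. Comparison with \eqref{first} shows that $\beta=0$ for large $n$.
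\end{proof}

Consider the Riemann surface that contains the physical branch over $\R$. By \eqref{flat} we have $r\ge1$. The point $k=-n+i\sqrt{m^2-z^2}$ is a branch point of $\mu_n$ and of no other $\mu_j$. A loop around it leads from $L$ to $L^{(n)}$, so $\dim\ker L^{(n)}\ge r$ for all $k\in\R$ and all $n$. If $\dim\ker L=r$ at $k$, then Lemma~\ref{reflect} implies $\ker L\subset\ker\Gamma_n$ for large $n$. Hence there is one $n$ for which this inclusion holds for uncountably many real $k$, and by Lemma~\ref{cont} for all but countably many. The shift $k\mapsto k+j$ with $j\in\Z$ leaves $\ker L$ unchanged and turns $\Gamma_n$ into $\Gamma_{n+j}$. So outside a countable set the inclusion holds for all $n$. Now (F2) gives $r=0$, a contradiction.

\subsection{The case $|z|\le|m|$ and $|\eta|\le|\tau|$}\label{ss:thomas}
Here $A\ge1$ by \eqref{A}. The physical branch extends from $(0,1)$ to the strip $0<\re k<1$, with $\re\mu_n>0$ for all $n$. By Lemma~\ref{cont} it suffices to show that $L$ is injective at $k=\frac12+i\kappa$ for large $\kappa>0$.

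For $m=z=0$ and $k=\frac12$ the series \eqref{G} can be summed. The diagonal of $C$ then vanishes and its upper right entry is $iK$, where $K$ has the kernel
\[
\frac{\e^{i(\theta(s)+\theta(s'))/2}}{4\pi\sinh\frac12(\gamma(s)-\gamma(s'))}.
\]
The lower left entry is $i\bar K$, where $\bar K$ has the complex conjugate kernel. Up to conjugation by a smooth non-vanishing function, the substitution $\zeta\mapsto\e^\zeta$ turns $\Pi_\pm:=\frac12\pm K$ into the Cauchy projections of the Jordan curve $\e^\Sigma$. They act in the $L^2$-space of scalar antiperiodic functions, and they differ by compact operators from the spectral projections of $\mp p$ for $(0,\infty)$. Let $\cH_\pm:=\ran\Pi_\pm$.

\begin{lemma}\label{RH}
Let $0\le b<a$. There is a constant $c$ such that $\|X_+\|+\|X_-\|\le c\|f\|$ whenever $X_\pm\in\cH_\pm$ and $|X_+-aX_-|\le b|X_-|+|f|$ a.e.
\end{lemma}

\begin{proof}
Otherwise there are sequences with $\|X_+^j\|^2+\|X_-^j\|^2=1$, $\|f_j\|\to0$, and weak limits $X_\pm\in\cH_\pm$. For some $\delta>0$ the hypothesis implies
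\[
\re\big(X_+^j\overline{X_-^j}\big)\ge\delta\big(|X_+^j|^2+|X_-^j|^2\big)-\varepsilon_j,\qquad\|\varepsilon_j\|_{L^1}\to0 .
\]
For a smooth periodic function $\chi$ the operator $\Pi_-^*\chi\Pi_+$ is compact, and hence $\langle\chi X_+^j,X_-^j\rangle\to\langle\chi X_+,X_-\rangle$. The choice $\chi=1$ shows that $X_\pm\neq0$. Arbitrary $\chi\ge0$ and weak lower semicontinuity give $\re(X_+\overline{X_-})\ge\delta(|X_+|^2+|X_-|^2)$ a.e. Therefore $X_+=\phi X_-$ with a measurable function $\phi$ whose values lie in a compact subset of the open right half-plane. The operator
\[
\Pi_++\phi\,\Pi_-=\frac{1+\phi}2\Big(1+\frac{1-\phi}{1+\phi}(\Pi_+-\Pi_-)\Big)
\]
annihilates $X_+-X_-\neq0$. It is Fredholm of index zero, because $\Pi_+-\Pi_-$ is unitary up to a compact operator and $\|(1-\phi)/(1+\phi)\|_\infty<1$. But by the Coburn--Simonenko theorem \cite[Chapter 6]{BK}, an operator $\Pi_++\phi\Pi_-$ with $\phi^{\pm1}\in L^\infty$ has trivial kernel or dense range. This is a contradiction.
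\end{proof}

Let $k=\frac12+i\kappa$ and $\nu^2:=m^2-z^2$. The operator $B:=\e^{\kappa y}C\e^{-\kappa y}$ acts on antiperiodic functions. Apart from the factors $U$ and $U^*$, it is the restriction to $\Sigma$ of the convolution with $\e^{\kappa y}G$. At the frequency $(q,n+\frac12)$ the symbol of this convolution is
\[
\frac{z\sigma_0+m\sigma_3+q\sigma_1+\xi_n\sigma_2}{q^2+\xi_n^2+\nu^2}.
\]
Let $B_0$ be the corresponding operator for $m=z=0$. The numbers $\rho_\pm:=|q\pm i\xi_n|=|q\mp\kappa\pm i(n+\frac12)|$ satisfy $\rho_\pm\ge\frac12$ and $\max\rho_\pm\ge\kappa$. For large $\kappa$ the two symbols therefore differ by at most
\[
c(\rho_+\rho_-)^{-1}\le c\kappa^{-1/2}\big(\rho_+^{-3/2}+\rho_-^{-3/2}\big).
\]
The trace theorem for $H^{3/4}$, applied after multiplication by $\e^{\pm i\kappa x}$, gives $\|B-B_0\|=O(\kappa^{-1/2})$ in $L^2$. The symbol belonging to $B_0$ is off-diagonal with entries $(q\pm i\xi_n)^{-1}$, so
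\[
B_0=\begin{pmatrix}0&i\e^{i\kappa x}K\e^{-i\kappa x}\\ i\e^{-i\kappa x}\bar K\e^{i\kappa x}&0\end{pmatrix}.
\]

Suppose that $(\sigma_0+MB)g=0$ and $\|g\|=1$, and put $(u_\pm,v_\pm)^\top:=(\pm\frac i2\sigma_1+B_0)g$. These vectors have the jump $i\sigma_1g$ and satisfy the transmission condition up to $O(\kappa^{-1/2})$ in $L^2$. The functions $X_\pm:=\e^{-i\kappa x}u_\pm$ and $Y_\pm:=\e^{-i\kappa x}\overline{v_\pm}$ belong to $\cH_\pm$. With $W:=\e^{-2i\kappa x}$ they obey
\[
X_+=a_1X_--ib_1W\overline{Y_-}+O(\kappa^{-1/2}),\qquad Y_+=a_2Y_-+ib_2W\overline{X_-}+O(\kappa^{-1/2}).
\]
If $b_1b_2=0$, we apply Lemma~\ref{RH} with $b=0$, first to an equation without $W$ and then to the other one; the signs of $a_1,a_2$ are absorbed in $X_+,Y_+$. If $b_1b_2<0$, put $a:=\sqrt A$, $b:=\sqrt{A-1}$, and $t:=a_2b/(iab_2)$. We multiply $X_+$, $Y_+$, $Y_-$ by $a/a_1$, $at/a_2$, $t$, respectively. The system becomes
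\[
X_+=aX_-+bW\overline{Y_-}+O(\kappa^{-1/2}),\qquad Y_+=aY_-+bW\overline{X_-}+O(\kappa^{-1/2}),
\]
and Lemma~\ref{RH} applies to $X+Y$ and to $X-Y$. In both cases $X_\pm$ and $Y_\pm$ are $O(\kappa^{-1/2})$. For large $\kappa$ this contradicts $\|g\|=1$.

\subsection{The case $|z|=|m|$ and $|\eta|>|\tau|$}\label{ss:thr}
By Section~\ref{s:sym} we may assume $z=m$. The physical branch extends from $(0,1)$ to a single-valued branch on $\C\setminus\Z$, and $r\ge1$. Let $k\in(0,1)$, let $N\ge0$ be an integer, and denote by $K_N$ the kernel of $L$ at the point $k+N$. We label the modes by $\xi\in k+\Z$. Then the branch at $k+N$ is $\mu=\xi$ for $\xi>N$ and $\mu=-\xi$ for $\xi<N$, and $\Gamma_0$ belongs to the mode $\xi=k+N$.

We first describe $K_N$ in terms of boundary values. For $\psi=(u,iw)^\top$ the equation $(D-m)\psi=0$ reads $\partial w=0$ and $\bar\partial u=-mw$. Since $k\notin\Z$, the antiholomorphic function $w$ has a unique $k$-quasi-periodic antiholomorphic primitive $\tilde w$ in each of $\Omega_\pm$. The function $h:=u+m\tilde w$ is holomorphic. Let $u_\pm,h_\pm$ be the traces of $u,h$ multiplied by $\e^{i\theta/2}$, and let $w_\pm$ be the traces of $w$ multiplied by $\e^{-i\theta/2}$. Along $\Sigma$ we have $-i\frac{\dd}{\dd s}\tilde w=-\e^{-i\theta}w$. Hence, with the compact self-adjoint operator
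\[
J:=\e^{i\theta/2}\Big(-i\frac{\dd}{\dd s}\Big)^{-1}\e^{-i\theta/2}
\]
on $k$-quasi-periodic functions, \eqref{TC} takes the form
\begin{equation}\label{thr}
u_+=a_1u_-+b_1w_-,\qquad w_+=-b_2u_-+a_2w_-,\qquad u_\pm=h_\pm+mJw_\pm .
\end{equation}
By \eqref{P}, $\psi$ is outgoing if and only if the following holds for large $|x|$. On the left, $h$ contains only modes $\xi>N$ and $w$ only modes $\xi<N$. On the right, $w$ contains only modes $\xi>N$ and $h$ only modes $\xi<N$.

The Riemann maps of the exterior and the interior of $\e^\Sigma$ that fix $\infty$ and $0$ lift to conformal maps $Z_\pm:\Omega_\pm\to\{\pm\re\zeta>0\}$. These are smooth up to $\Sigma$, and $Z_\pm-\zeta$ is a power series in $\e^{\mp\zeta}$ for large $\pm x$. Write $Z_\pm(\gamma(s))=i\vartheta_\pm(s)$; then $\vartheta_\pm'>0$ and $\vartheta_\pm(s+\ell)=\vartheta_\pm(s)+2\pi$. Define the closed subspaces of $L^2$
\[
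\cU_N:=\overline{\operatorname{span}}\{\e^{i\theta/2+i\xi\vartheta_-}\,|\,\xi>N\},\qquad\cV_N:=\overline{\operatorname{span}}\{\e^{-i\theta/2+i\xi\vartheta_+}\,|\,\xi>N\}.
\]
Their orthogonal complements are spanned by $\vartheta_-'\e^{i\theta/2+i\xi\vartheta_-}$ and $\vartheta_+'\e^{-i\theta/2+i\xi\vartheta_+}$ with $\xi<N$, and all four families are Riesz sequences. On $\Sigma$ we have $Z_\pm'=\vartheta_\pm'\e^{-i\theta}$. We expand $h$ and $w$ in $\Omega_-$ with respect to $\e^{\xi Z_-}$ and $\overline{Z_-'\e^{-\xi Z_-}}$, and in $\Omega_+$ with respect to $Z_+'\e^{\xi Z_+}$ and $\overline{\e^{-\xi Z_+}}$. The outgoing condition then becomes
\begin{equation}\label{spaces}
h_-\in\cU_N,\qquad w_-\perp\cU_N,\qquad w_+\in\cV_N,\qquad h_+\perp\cV_N .
\end{equation}
Conversely, the same expansions turn every $L^2$-solution of \eqref{thr} and \eqref{spaces} into an outgoing solution $\psi$ that satisfies \eqref{TC}, and then $\psi=\Phi g$ with $Lg=0$. Thus $K_N$ is isomorphic to the space of solutions of \eqref{thr} and \eqref{spaces}. Moreover, $\Gamma_0g=0$ if and only if $h_-\in\cU_{N+1}$ and $w_+\in\cV_{N+1}$.

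Note that $(a_2,m)\neq(0,0)$, since otherwise $z=0$ would not be admissible. The eigenvalues of $J$ are $1/\omega$ with $\omega\in\frac{2\pi}\ell(k+\Z)$. After removing countably many $k$ we may therefore assume that $\dim K_N=r$ for all $N$ and that $S:=a_2-mb_2J$ is injective. Then $S^{-1}:H^1\to L^2$ is bounded, and \eqref{thr} gives
\begin{equation}\label{S}
Sw_-=w_++b_2h_- .
\end{equation}

\subsubsection{The case $A\le0$}
By \eqref{spaces} we have $\langle u_\pm,w_\pm\rangle=m\langle Jw_\pm,w_\pm\rangle$. Computing $\langle u_+,w_+\rangle$ from \eqref{thr}, we obtain
\begin{equation}\label{energy}
m\big(\langle Jw_+,w_+\rangle+(1-2A)\langle Jw_-,w_-\rangle\big)=a_2b_1\|w_-\|^2-a_1b_2\|u_-\|^2 .
\end{equation}
If $m=0$, then $A<0$ and the right-hand side is a definite form. So $r=0$, a contradiction.

Let $m\ne0$. Since $b_1b_2>0$ and $a_1a_2\le0$, we can achieve $ma_2b_1\le0$ and $ma_1b_2\ge0$ by interchanging $a_1$ and $a_2$ as in Section~\ref{s:sym}. Then the bracket in \eqref{energy} is non-positive. Let $E$ be the projection onto the negative spectral subspace of $J$, which is spanned by $\e^{i\theta/2+i\omega s}$ with $\omega<0$. For $\xi>0>\omega$ the phases $\xi\vartheta_\pm(s)-\omega s$ have no stationary points, so $\|E\,\e^{\mp i\theta/2+i\xi\vartheta_\pm}\|_1=O(\xi^{-\infty})$. If $\varphi\in\cU_N$ or $\varphi\in\cV_N$ has the coefficients $\varphi_\xi$, then $\|\varphi\|_{-1/2}^2\asymp\sum|\varphi_\xi|^2/\xi$. Consequently,
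\[
\|E\varphi\|_1\le cN^{-1}\|\varphi\|_{-1/2}.
\]
Put $\mathcal E^2:=\langle|J|w_+,w_+\rangle+\langle|J|w_-,w_-\rangle\asymp\|w_+\|_{-1/2}^2+\|w_-\|_{-1/2}^2$. By \eqref{S} we have $\|h_-\|_{-1/2}\le c\,\mathcal E$. As $E$ commutes with $S$, \eqref{S} also yields $\|Ew_\pm\|\le cN^{-1}\mathcal E$. Hence the bracket in \eqref{energy} is at least $(1-cN^{-2})\mathcal E^2$. For large $N$ this forces $w_\pm=0$, and then $u_\pm=0$. Again $r=0$, a contradiction.

\subsubsection{The case $0<A<1$}
Now $a_2\ne0$, and \eqref{thr} is equivalent to
\[
\binom{w_-}{h_+}=Q\binom{h_-}{w_+},\qquad Q:=\begin{pmatrix}b_2S^{-1}&S^{-1}\\S^{-1}&(b_1+ma_1J)S^{-1}-mJ\end{pmatrix}.
\]
The operator $Q$ is bounded, self-adjoint, and independent of $N$. By \eqref{spaces}, $K_N$ is isomorphic to the kernel of the compression of $Q$ to $\cU_N\oplus\cV_N$. The quadratic form $\mathfrak q$ of $a_2(\sgn b_1)Q$ equals
\[
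|b_2|\|h\|^2+2(\sgn b_1)\re\langle h,w\rangle+|b_1|\|w\|^2
\]
up to a compact form. The restriction of this compact form to $\cU_N\oplus\cV_N$ tends to zero in norm as $N\to\infty$. Let $P_N$ be the orthogonal projection onto $\cV_N$. For large $N$ and $h\in\cU_N$ the minimum
\begin{equation}\label{sN}
\mathfrak s_N(h):=\min_{w\in\cV_N}\mathfrak q(h,w)=|b_2|\|h\|^2-|b_1|^{-1}\|P_Nh\|^2+\langle T_Nh,h\rangle
\end{equation}
is attained at a unique point $w(h)$, which is linear in $h$. Here $T_N$ is compact and $\|T_N\|\to0$. The kernel of the compression of $Q$ consists of the pairs $(h,w(h))$ with $h\in\ker\mathfrak s_N$, so $\dim\ker\mathfrak s_N=r$.

The phases $\xi\vartheta_--\xi'\vartheta_+$ with $\xi>0>\xi'$ have no stationary points. Hence $1-P_N$ is compact on $\cU_N$, and $\mathfrak s_N$ is a compact perturbation of $(|b_2|-|b_1|^{-1})\|h\|^2$. The last constant is negative, since $b_1b_2=1-A<1$. So $\mathfrak s_N$ has a finite number $n_N$ of positive eigenvalues.

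We claim that $n_N\to\infty$. The periodic function $\vartheta_+-\vartheta_-$ is not constant. Otherwise $Z_-$ and a translate of $Z_+$ would glue to an injective entire function, and $\Sigma$ would be a line. So there are a constant $c_1$ and a compact interval $I\subset(0,\ell)$ on which $\vartheta_-'<c_1<\vartheta_+'$. For smooth $\chi$ supported in $I$ let $\varphi_N:=\chi\e^{ic_1Ns}$ on $(0,\ell)$. On $I$ we have $c_1N-\xi\vartheta_-'\ge c(N+|\xi|)$ for $\xi<N$, and $\xi\vartheta_+'-c_1N\ge c\xi$ for $\xi>N$, with some $c>0$. Integration by parts gives $\operatorname{dist}(\varphi_N,\cU_N)\to0$ and $P_N\varphi_N\to0$. By \eqref{sN}, the value of $\mathfrak s_N$ on the projection of $\varphi_N$ to $\cU_N$ tends to $|b_2|\|\chi\|^2$. The convergence is uniform on the unit sphere of any finite-dimensional space of functions $\chi$, and the claim follows.

Choose a large $N$ with $n_{N+1}>n_N$. A subspace on which $\mathfrak s_N\ge0$ has dimension at most $n_N+r$. If it has this dimension, it contains $\ker\mathfrak s_N$, since otherwise it could be enlarged. Now $\mathfrak s_{N+1}\geq0$ on a subspace of $\cU_{N+1}$ of dimension $n_{N+1}+r\geq n_N+r+1$. In it, the condition $w(h)\in\cV_{N+1}$ defines a subspace of codimension at most one, on which $\mathfrak s_N=\mathfrak s_{N+1}\ge0$. This subspace must contain $\ker\mathfrak s_N$. Thus $h\in\cU_{N+1}$ and $w(h)\in\cV_{N+1}$ for all $h\in\ker\mathfrak s_N$, which means that $K_N\subset\ker\Gamma_0$.

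We have shown that $\ker L\subset\ker\Gamma_0$ at uncountably many points. By Lemma~\ref{cont} there is a $k$ as above for which $K_N\subset\ker\Gamma_0$ holds for all $N\ge0$. By (F1) an element of $K_0$ then belongs to every $K_N$, with the same boundary values. So $h_-\in\bigcap_N\cU_N=\{0\}$ and $w_+\in\bigcap_N\cV_N=\{0\}$. Hence $r=0$, the final contradiction.

\medskip
The four cases together prove the following theorem.

\begin{theorem}\label{noflat}
Let $\Sigma$ not be a straight line, let $d\ne-4$, and let $z\in\R$ be admissible. Then $z$ is an eigenvalue of $H[k]$ for at most countably many $k$.
\end{theorem}

\section{Two-dimensional Dirac operators with a periodic $\delta$-shell interaction}\label{s:main}

Let $\hat H$ be the operator in $L^2(\R^2;\C^2)$ that acts as $D$ in $\Omega_\pm$ on
\[
\dom(\hat H):=\big\{\psi\in L^2(\R^2;\C^2)\,\big|\,D\psi\in L^2(\Omega_\pm;\C^2)\text{ and \eqref{TC} holds}\big\}.
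\]
The traces are continuous in the graph norm and commute with the translation by one period. Therefore the Floquet transform $\psi\mapsto\sum_j\e^{-2\pi ijk}\psi(x,y+2\pi j)$ maps $\hat H$ to $\int_{(0,1)}^\oplus H[k]\,\dd k$.

\begin{theorem}\label{main}
Let $\Sigma$ be a smooth simple periodic curve and let $m,\eta,\tau,\lambda\in\R$ with $d\neq-4$. Then $\hat H$ is self-adjoint, $\sigma_{\rm sc}(\hat H)=\emptyset$, and the following holds:
\begin{itemize}
\item[{\rm(i)}] If $(d/4-1)^2\neq\lambda^2$, then the spectrum of $\hat H$ is purely absolutely continuous.
\item[{\rm(ii)}] If $(d/4-1)^2=\lambda^2$, then $\sigma_{\rm p}(\hat H)\subset\{-\tau m/\eta\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Self-adjointness follows from Proposition~\ref{sa}. Consider a point of $\R^2$ at which $z$ is admissible and all $\mu_n\ne0$. Near such a point the physical branch extends analytically in $(k,z)$ from $\im z>0$, and $L$ is invertible for $k\in\R$ and $\im z>0$. By Proposition~\ref{fredholm} and analytic Fredholm theory, the set where $L$ is not invertible is locally the zero set of a non-trivial analytic function. Outside this set, \eqref{krein} shows that $\langle(H[k]-z)^{-1}f,f\rangle$ stays bounded up to the real axis for all $f$ supported in a vertical strip. So the spectrum of $H[k]$ is absolutely continuous there. The remaining points lie on the curves $z^2=\xi_n^2+m^2$ and, in the critical case, on the line $z=z_*$. Lemma~\ref{A2} yields $\sigma_{\rm sc}(\hat H)=\emptyset$.

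An eigenvalue of $\hat H$ is an eigenvalue of $H[k]$ for a set of $k$ of positive measure \cite[Theorem XIII.85]{RS}. Hence (i) and (ii) follow from Theorem~\ref{noflat} if $\Sigma$ is not a line. For the line they are contained in \cite[Theorem 6.2]{BHT}.
\end{proof}

\subsection{Special cases}
Item (i) covers the purely electrostatic interaction with $\eta\neq\pm2$, the purely Lorentz scalar interaction with $\tau\ne\pm2$, and the purely magnetic interaction with $\lambda\neq\pm2$. It also covers the couplings with $d=4$ and $\lambda\neq0$, for which the line carries a linear band that crosses the whole gap \cite{BHT}. For $\eta=\pm2$ and $\tau=\lambda=0$, zero is the only possible eigenvalue.

\subsection{Non-constant couplings}
The next example shows that Theorem~\ref{main} is not a consequence of ellipticity and periodicity alone. Flat bands appear at a discrete set of coupling strengths, as they do at the magic angles of twisted bilayer graphene \cite{BEWZ}.

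Let $\Sigma$ be the line $x=0$ and $m=\lambda=0$. Let $\beta_1,\beta_2\ge0$ be smooth $2\pi$-periodic functions of $y$, neither identically zero, with $\beta_1\beta_2=0$. For $t>0$ put
\[
\eta:=\tfrac t2(\beta_1+\beta_2),\qquad\tau:=\tfrac t2(\beta_2-\beta_1).
\]
Then $d=0$ everywhere, so the interaction is nowhere critical or confining. The principal symbol of $L$ has determinant one for all $t$. Hence $L$ is elliptic of index zero, and the proof of Proposition~\ref{sa} shows that $\hat H$ is self-adjoint.

\begin{proposition}\label{magic}
There is a sequence $t_j\to\infty$ such that for $t=t_j$ zero is an eigenvalue of $\hat H$ of infinite multiplicity.
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection onto the span of $\e^{iny}$, $n\ge0$. The Toeplitz operators $T_j:=P\beta_jP$ in $\ran P$ are non-negative. They are injective, because a non-zero element of $\ran P$ cannot vanish on an interval. The product $T_1T_2=-P\beta_1(1-P)\beta_2P$ is smoothing. So the positive injective operator $T_2^{1/2}T_1T_2^{1/2}$ has a compact square, and hence it has eigenvalues $t_j^{-2}\to0$. For $t=t_j$ there is thus a smooth $u_-\neq0$ with $u_-=t^2T_1T_2u_-$. Put
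\[
w_+:=-tT_2u_-,\qquad w_-:=t(1-P)\beta_2u_-,\qquad u_+:=u_-+t\beta_1w_- .
\]
Then $w_+=w_--t\beta_2u_-$, so $(u_\pm,iw_\pm)^\top$ satisfies \eqref{TC}. Since $\beta_1w_-=\beta_1w_+$, we also have $Pu_+=0$. Thus $u_-,w_+$ contain only frequencies $n\geq0$, and $u_+,w_-$ only frequencies $n<0$. Given $k\in(0,1)$, replace $\e^{iny}$ by $\e^{(n+k)\zeta}$ in $u_\pm$ and by $\e^{-(n+k)\bar\zeta}$ in $w_\pm$. The resulting functions decay in $\Omega_\pm$ and form a non-zero element of $\ker H[k]$. As this works for every $k\in(0,1)$, the claim follows.
\end{proof}

\section{Doubly periodic surfaces}\label{s:3d}

Write the points of $\R^3$ as $(x,y)$ with $y\in\R^2$. Let $\mathbb L\subset\R^2$ be a lattice with dual lattice $\mathbb L^*$ and cell area $|\mathbb L|$. Let $\Sigma$ be a smooth $\mathbb L$-periodic surface, not a plane, such that $\Sigma/\mathbb L$ is compact. We assume that $\Sigma$ divides $\R^3$ into two domains $\Omega_\pm$ containing the half-spaces where $\pm x$ is large. With the Dirac matrices $\alpha=(\alpha_1,\alpha')$ and $\beta$ put $D:=-i\alpha\cdot\nabla+m\beta$, $M:=\eta+\tau\beta$, and $d:=\eta^2-\tau^2$. The operator $\hat H$ in $L^2(\R^3;\C^4)$ is defined as in Section~\ref{s:main}, with $U=1$ and with $\alpha\cdot{\bf n}$ in place of $\sigma_1$ in \eqref{TC}.

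\begin{theorem}\label{main3}
If $|\eta|>|\tau|$ and $d\neq4$, then $\hat H$ is self-adjoint and its spectrum is purely absolutely continuous.
\end{theorem}

\begin{proof}
Let $k\in\C^2$, $n\in\mathbb L^*$, and $\mu_n^2=\xi_n\cdot\xi_n+m^2-z^2$. Formulas \eqref{G} and \eqref{flip}, the definition of $\Gamma_n$, and (F1), (F2) carry over, with $2|\mathbb L|$ in place of $4\pi$ and with the rank two matrices $P_n^\pm=z+m\beta+\alpha'\cdot\xi_n\pm i\mu_n\alpha_1$. Locally $G$ differs from the usual fundamental solution by a smooth function. So $C$ is a pseudodifferential operator of order zero with principal symbol $C_0(\omega)=\alpha\cdot\omega/(2|\omega|)$, where $\omega$ is tangent to $\Sigma$; see \cite{BP}. We have $(M^{-1}+C_0)(M-dC_0)=1-d/4$, and $M^{-1}+C_0$ is hermitian. Thus $L=1+MC$ is elliptic of index zero. If $L^+$ is a generalized inverse of $L$, then $L^+M$ has the principal symbol
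\[
T(\omega)=(1-d/4)^{-1}\big(M-dC_0(\omega)\big).
\]
Hence Proposition~\ref{fredholm} holds with $\cX=H^{1/2}$. Self-adjointness and $\sigma_{\rm sc}(\hat H)=\emptyset$ follow as in Proposition~\ref{sa} and Theorem~\ref{main}.

Fix $z\in\R$. The polynomials $k\mapsto\mu_n^2$ have no repeated and no common factors. A small loop around a generic zero of one of them changes the sign of this $\mu_n$ only. So all pairs $(k,\mu)$ form one connected complex manifold; let $r$ be the minimum of $\dim\ker L$ on it. A proper analytic subset meets the real points of each sheet in a null set. If $z$ is an eigenvalue of $\hat H$, then $r\geq1$ by Lemma~\ref{A1}. Suppose that for the physical branch and some $n$ we have $\ker L\subset\ker\Gamma_n$ on a set of real $k$ of positive measure. As in Lemma~\ref{cont}, the inclusion then holds generically. By translation in $k$ it holds generically for every $n$, and (F2) gives $r=0$. It remains to find such an $n$.

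Let $|z|>|m|$. The imaginary $\mu_n$ of the physical branch are $-iq_n$, where all $q_n$ have the same sign. For $g\in\ker L$ the flux computation of Section~\ref{ss:out} gives $\sum q_n(|w_n^+|^2+|w_n^-|^2)=0$. So $n=0$ works for almost all small $k$.

Let $|z|\le|m|$ and $k\in\R^2\setminus\mathbb L^*$. As in Section~\ref{ss:gap}, it suffices to prove the statement of Lemma~\ref{reflect}, now with $n\to\infty$ along a lattice ray of direction $\hat\xi$. We have $P_n^-=(P_n^+)^*$ and $P_n^+/\mu\to N:=\alpha'\cdot\hat\xi+i\alpha_1$, where $N^2=0$ and $NN^*+N^*N=4$. For $g\in\ker L^{(n)}$ write
\[
F:=(C^{(n)}-C)g=F_++F_-,\qquad F_\pm=\e^{i\xi\cdot y\mp\mu x}e_\pm,\qquad e_\pm:=-\frac{\Gamma_n^\pm g}{2\mu|\mathbb L|}\in\ran P_n^\pm .
\]
The non-zero singular values of $P_n^\pm/\mu$ tend to $2$, so $|\langle g,F_\pm\rangle|\le c|e_+||e_-|$. Since $x$ is not constant on $\Sigma$, this gives $\langle g,F\rangle=o(\|F_+\|^2+\|F_-\|^2)$.

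As before, $Lg=-MF$ and $F\perp\ker L$, so $\langle g,F\rangle=-\langle L^+MF,F\rangle$. The normalized functions $F_\pm$ concentrate on the disjoint sets where $x$ is minimal and maximal. There $\Sigma$ is tangent to the $y$-plane, and hence $\|\nabla_\Sigma\e^{\mp\mu x}\|=o(|\xi|)\|\e^{\mp\mu x}\|$. In the local coordinates $y$, the Fourier transforms of $F_\pm$ thus concentrate in a region $|\omega-\xi|=o(|\xi|)$. It follows that $\|L^+MF_\pm-T(\hat\xi)F_\pm\|=o(\|F_\pm\|)$. For $e\in\ran N\cup\ran N^*$ we have $\langle Ne,e\rangle=0$, and therefore $\langle(\alpha'\cdot\hat\xi)e,e\rangle=0$. We conclude that
\[
\langle g,F\rangle=-(1-d/4)^{-1}\big(\langle MF_+,F_+\rangle+\langle MF_-,F_-\rangle\big)+o(\|F_+\|^2+\|F_-\|^2).
\]
The matrix $M$ is definite, so $F_\pm=0$ for large $n$. This means that $g\in\ker L\cap\ker\Gamma_n$.
\end{proof}

\appendix
\section{Analytic families and direct integrals}\label{s:app}

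The first lemma is a well-known part of analytic Fredholm theory.

\begin{lemma}\label{A1}
Let $T$ be an analytic function on a connected complex manifold whose values are bounded operators between two Hilbert spaces, with closed range and finite-dimensional kernel. Then $\dim\ker T$ equals its minimum outside a proper analytic subset. On a Riemann surface this subset is countable.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $T(w_0)$. For $w$ near $w_0$ the restriction of $T(w)$ to $K^\perp$ has an analytic left inverse $S(w)$. Then $\ker T(w)$ is isomorphic to the kernel of $(1-T(w)S(w))T(w)|_K$. The rank of this analytic map on a finite-dimensional space is maximal outside the common zero set of its minors of maximal rank. By connectedness the generic dimension is the same near all points.
\end{proof}

The second lemma is a variant of the argument in \cite[Sections 6 and 7]{FK}; compare also the appendix of \cite{BHT}.

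\begin{lemma}\label{A2}
Let $H=\int^\oplus H[k]\,\dd k$ be a direct integral of self-adjoint operators over an open subset of $\R^j$. Let $\mathcal Z\subset\R^{j+1}$ be a countable union of zero sets of non-trivial real-analytic functions defined on balls. Assume that for a.e. $k$ the singular part of the spectral measure of $H[k]$ is concentrated on $\{z\,|\,(k,z)\in\mathcal Z\}$. Then $\sigma_{\rm sc}(H)=\emptyset$.
\end{lemma}

\begin{proof}
At each zero of a non-trivial analytic function $f$ there is a multi-index $\alpha$ with $\partial^\alpha f=0$ and $\nabla\partial^\alpha f\neq0$. Hence $\mathcal Z$ is covered by countably many analytic hypersurfaces $t\mapsto(k(t),z(t))$, where $t$ runs through a ball in $\R^j$. Let $\mathcal C$ be the countable set of values of those functions $z(\cdot)$ that are constant, and let $\mathcal N\subset\R\setminus\mathcal C$ be a Borel null set. A non-constant analytic function is a submersion outside a null set. So on each hypersurface $z^{-1}(\mathcal N)$ is a null set, and so is $k(z^{-1}(\mathcal N))$. Therefore the spectral projection of $H[k]$ for $\mathcal N$ vanishes for a.e. $k$, and hence that of $H$ vanishes as well. The singular part of the spectral measure of $H$ is thus concentrated on $\mathcal C$.
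\end{proof}

\begin{thebibliography}{99}

\bibitem{AMV} N. Arrizabalaga, A. Mas, L. Vega, Shell interactions for Dirac operators, J. Math. Pures Appl. 102 (2014), 617--639.

\bibitem{BEWZ} S. Becker, M. Embree, J. Wittsten, M. Zworski, Mathematics of magic angles in a model of twisted bilayer graphene, Probab. Math. Phys. 3 (2022), 69--103.

\bibitem{BEHT} J. Behrndt, P. Exner, M. Holzmann, M. Tu\v{s}ek, On two-dimensional Dirac operators with $\delta$-shell interactions supported on unbounded curves with straight ends, arXiv:2312.00181.

\bibitem{BHOP} J. Behrndt, M. Holzmann, T. Ourmi\`eres-Bonafos, K. Pankrashkin, Two-dimensional Dirac operators with singular interactions supported on closed curves, J. Funct. Anal. 279 (2020), 108700.

\bibitem{BHT} J. Behrndt, M. Holzmann, M. Tu\v{s}ek, Two-dimensional Dirac operators with general $\delta$-shell interactions supported on a straight line, J. Phys. A 56 (2023), 045201; arXiv:2208.12761.

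\bibitem{BFSV} R. Benguria, S. Fournais, E. Stockmeyer, H. Van Den Bosch, Self-adjointness of two-dimensional Dirac operators on domains, Ann. Henri Poincar\'e 18 (2017), 1371--1383.

\bibitem{BP} B. Benhellal, K. Pankrashkin, Curvature contribution to the essential spectrum of Dirac operators with critical shell interactions, Pure Appl. Anal. 6 (2024), 237--252.

\bibitem{BDE} F. Bentosela, P. Duclos, P. Exner, Absolute continuity in periodic thin tubes and strongly coupled leaky wires, Lett. Math. Phys. 65 (2003), 75--82.

\bibitem{BS} M. Sh. Birman, T. A. Suslina, The periodic Dirac operator is absolutely continuous, Integral Equations Operator Theory 34 (1999), 377--395.

\bibitem{BSS} M. Sh. Birman, T. A. Suslina, R. G. Shterenberg, Absolute continuity of the two-dimensional Schr\"odinger operator with delta potential concentrated on a periodic system of curves, Algebra i Analiz 12 (2000), 140--177.

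\bibitem{BCF} W. Borrelli, P. Carimati, D. Fermi, On two-dimensional Dirac operators with critical delta-shell interactions, arXiv:2601.23053.

\bibitem{BK} A. B\"ottcher, Yu. I. Karlovich, Carleson Curves, Muckenhoupt Weights, and Toeplitz Operators, Birkh\"auser, Basel, 1997.

\bibitem{CLMT} B. Cassano, V. Lotoreichik, A. Mas, M. Tu\v{s}ek, General $\delta$-shell interactions for the two-dimensional Dirac operator: self-adjointness and approximation, Rev. Mat. Iberoam. 39 (2023), 1443--1492.

\bibitem{D} L. I. Danilov, On the spectrum of the two-dimensional periodic Dirac operator, Theoret. and Math. Phys. 118 (1999), 1--11.

\bibitem{EF} P. Exner, R. L. Frank, Absolute continuity of the spectrum for periodically modulated leaky wires in $\R^3$, Ann. Henri Poincar\'e 8 (2007), 241--263.

\bibitem{FK} N. Filonov, F. Klopp, Absolute continuity of the spectrum of a Schr\"odinger operator with a potential which is periodic in some directions and decays in others, Doc. Math. 9 (2004), 107--121; arXiv:math-ph/0402013.

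\bibitem{FS} R. L. Frank, R. G. Shterenberg, On the scattering theory of the Laplacian with a periodic boundary condition. II. Additional channels of scattering, Doc. Math. 9 (2004), 57--77.

\bibitem{HR} V. Hoang, M. Radosz, Absence of bound states for waveguides in 2D periodic structures, arXiv:1111.4578.

\bibitem{HLV} M. Holzmann, V. Lotoreichik, M. Vogel, On the discrete spectrum of Dirac operators with Lorentz-scalar $\delta$-shell interactions supported on unbounded curves, arXiv:2608.30651.

\bibitem{I} M. Ikehata, Reconstruction of the support function for inclusion from boundary measurements, J. Inverse Ill-Posed Probl. 8 (2000), 367--378.

\bibitem{M} L. G. Mikhailov, A New Class of Singular Integral Equations and its Application to Differential Equations with Singular Coefficients, Wolters-Noordhoff, Groningen, 1970.

\bibitem{R} V. Rabinovich, Two-dimensional Dirac operators with interactions on unbounded smooth curves, Russ. J. Math. Phys. 28 (2021), 524--542.

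\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, New York, 1978.

\bibitem{RPL} J. N. B. Rodrigues, N. M. R. Peres, J. M. B. Lopes dos Santos, Scattering by linear defects in graphene: a continuum approach, Phys. Rev. B 86 (2012), 214206.

\bibitem{T} L. E. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973), 335--343.

\end{thebibliography}

\end{document}
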